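# A short proof of free boundary regularity for the cooperative Bernoulli system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caffarelli, Shahgholian and Yeressian proved that minimizers of the vectorial Alt–Caffarelli functional with nonnegative components have the same free boundary regularity as scalar minimizers. The main difficulty is to show that the ratios of the components are Hölder continuous at the free boundary. We deduce this from one first-order differential inequality for a least-squares error. The proof uses no NTA domains, Harnack chains, boundary Harnack principle, Alt–Caffarelli–Friedman formula or vectorial improvement of flatness.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and let $Q$ be continuous with $0<Q_{\min}\le Q\le Q_{\max}$. Set
$$J(u,A)=\int_A\big(|\nabla u|^2+Q^2\chi_{\{|u|>0\}}\big)\,dx .$$
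Throughout, $u\in H^1(\Omega;\mathbb R^m)$ has nonnegative components and is a *local minimizer* in the sense of [CSY]. This means that $J(u,\Omega)\le J(z,\Omega)$ whenever $z\in u+H^1_0(\Omega;\mathbb R^m)$ has nonnegative components and
$$d(u,z)=\|z-u\|_{H^1}+\|\chi_{\{|z|>0\}}-\chi_{\{|u|>0\}}\|_{L^1}$$
is small enough.

We say that $u$ *minimizes in a ball* $B$ if $J(u,B)\le J(z,B)$ for all $z\in u+H^1_0(B;\mathbb R^m)$. A local minimizer minimizes in all sufficiently small balls. Indeed, suppose $J(z,B)<J(u,B)$. Replacing $z_i$ by $|z_i|$, we may assume $z_i\ge0$. Since $\int_B|\nabla(z-u)|^2\le4J(u,B)$, the distance $d(u,z)$ is small when $B$ is small, a contradiction.

Write
$$U=u_1+\dots+u_m,\qquad D=\{U>0\},\qquad Z=\{U=0\},\qquad \Gamma=\Omega\cap\partial D .$$
Let $\Gamma^*$ be the reduced boundary of $D$ in $\Omega$, with outer normal $\nu$. The singular set is $\Sigma=\Sigma(u)=\Gamma\setminus\Gamma^*$. We call $u$ *$\sigma$-flat* in $B_\rho(x_0)$ in the unit direction $e$ if $x_0\in\Gamma$ and $u=0$ on $B_\rho(x_0)\cap\{(x-x_0)\cdot e\ge\sigma\rho\}$.

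Let $k^*$ be the least dimension in which the scalar problem has a singular one-homogeneous minimizer. One has $5\le k^*\le7$ [JS, DJ], and the preprint [O] announces $k^*=7$. We do not need its value.

**Theorem 1** ([CSY, Theorems 6, 8 and 9]). *Let $Q$ be Hölder continuous. Then $u$ is locally Lipschitz, $D$ has locally finite perimeter in $\Omega$, and the following hold.*

**(A)** *Suppose $u$ minimizes in $B_R(x_0)$, $R\le1$, and is $\sigma$-flat in $B_\rho(x_0)$ in the direction $e$, where $\sigma\le\sigma_0$ and $\rho\le\tau_0\sigma^{2/\beta}R$. Then $\Gamma\cap B_{\rho/4}(x_0)$ is a $C^{1,\alpha}$ graph in the direction $e$, on which*
$$|\nu(x_1)-\nu(x_2)|\le C\sigma\,(|x_1-x_2|/\rho)^\alpha .$$
*The positive constants $\alpha,\beta,\sigma_0,\tau_0,C$ depend only on $n,m,Q_{\min},Q_{\max}$ and the Hölder exponent and norm of $Q$.*

**(B)** *The set $\Sigma$ is relatively closed in $\Omega$, and $\Gamma$ is a $C^{1,\alpha}$ hypersurface in $\Omega\setminus\Sigma$. If $n<k^*$, then $\Sigma=\emptyset$. If $n=k^*$, then $\Sigma$ consists of isolated points. If $n>k^*$, then $\mathcal H^s(\Sigma)=0$ for all $s>n-k^*$.*

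**(C)** *If $Q\in C^{k,\gamma}$ with $k\ge1$ and $0<\gamma<1$, then $\Gamma^*$ is $C^{k+1,\gamma}$. If $Q$ is smooth or analytic, so is $\Gamma^*$.*

In [CSY] the ball $B_R(x_0)$ is fixed beforehand. We display the dependence on $R$, which scaling dictates.

### Previous proofs

The proofs I know in general dimension follow one of two routes; see the survey [TV].

1. **Boundary Harnack.** In [CSY], $D$ is shown to be non-tangentially accessible (NTA) by the method of [ACS], which rests on the Alt–Caffarelli–Friedman (ACF) monotonicity formula. The boundary Harnack principle of Jerison and Kenig [JK] then reduces the system to a scalar problem. Mazzoleni, Terracini and Velichkov [MTV] also use NTA domains. The most direct version of this route is due to Maiale, Tortone and Velichkov [MaTV]. It avoids [JK], but needs Harnack chains, the ACF formula, a Krylov–Safonov type estimate and the De Silva–Savin iteration.

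2. **Improvement of flatness for the system.** Kriventsov and Lin [KL], and more simply De Silva and Tortone [DT], develop a viscosity theory for the system, with a partial Harnack inequality and a linearization. To obtain (B), one then also analyses vectorial minimizing cones.

In the plane there is also an epiperimetric proof [SV]. Several of these papers treat more general problems than ours.

### What is new

Call $u$ *normalized* if it minimizes in $B_8$ and $0\in\Gamma$. The rescaling $u_{x_0,r}(y)=u(x_0+ry)/r$, with weight $Q(x_0+ry)$, normalizes $u$ at any $x_0\in\Gamma$ when $r$ is small. It also makes the oscillation of the weight small. Unless stated otherwise, constants depend only on $n,m,Q_{\min},Q_{\max}$.

The contribution of this paper is the elementary proof, in Section 3, of the following estimate.

**Proposition 2.** *There are $\omega_0,\lambda,C>0$ with the following property. If $u$ is normalized and $\operatorname{osc}_{B_2}Q^2\le\omega_0$, there is a map $p:\Gamma\cap B_1\to\mathbb R^m$, with $p_i\ge0$ and $\sum_i p_i=1$, such that*
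$$|u(x)-p(x_0)U(x)|\le C|x-x_0|^{1+\lambda},\qquad |p(x_0)-p(x_1)|\le C|x_0-x_1|^\lambda$$
*for all $x_0,x_1\in\Gamma\cap B_1$ and $x\in B_3$.*

We differentiate, with respect to the scale, the squared $L^2$ distance from $u_i$ to the multiples of $U$. A weighted Poincaré inequality on the round ball makes this distance decay, up to an error controlled by Weiss's formula. That formula is needed for (B) in any case. No information about the connectivity of $D$ is used.

This computation replaces the whole boundary Harnack theory of the first route and the vectorial viscosity theory of the second. It also shows at once that every blow-up is scalar, so no separate classification of cones is needed. The NTA property, a tool in [CSY], is bypassed and not reproved.

The remaining sections adapt standard arguments from [AC, W, KN, CSY]. They are written out so that no result about the vectorial problem is assumed.

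### What is quoted

Besides textbook elliptic theory and geometric measure theory, we use two scalar results. The original proof also rests on both.

**(S1)** [AC, Definition 5.1 and Theorem 8.1]. Let $q$ be Hölder continuous on $B_1$ and bounded between positive constants. Let $V\ge0$ be continuous in $B_1$ and harmonic in $\{V>0\}$. Suppose that
$$\Delta V=q\,\mathcal H^{n-1}\llcorner\partial^*\{V>0\},$$
and that $cr\le\operatorname{avg}_{\partial B_r(x)}V\le Cr$ whenever $x\in\partial\{V>0\}$ and $B_r(x)\Subset B_1$. Then (A) holds for $V$ with $x_0=0$ and $R=1$, without any minimality assumption. The constants depend only on $n,c,C$ and the bounds, Hölder exponent and Hölder norm of $q$.

**(S2)** Let $v\ge0$ be a scalar function that minimizes, with $Q\equiv1$, in every ball of $\mathbb R^n$. Then $\Sigma(v)$ satisfies the three size bounds in (B) [W]. If $v=a(x\cdot e)^+$ with $a>0$ and $|e|=1$, then $a=1$ [AC, Theorem 2.5].

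## 2. Standard estimates

**Lemma 3.** *Each $u_i$ is locally Lipschitz, subharmonic, and harmonic in $D$. If $u$ is normalized, then $|\nabla u|\le C$ in $B_3$, and for $B_r(x)\subset B_3$:*

(a) $\sup_{B_r(x)}U\ge cr$ *if* $x\in\overline D$;

(b) $|Z\cap B_r(x)|\ge cr^n$ *if* $x\in\Gamma$.

*Proof.* Replace $u_i$ by $(u_i-t\varphi)^+$, where $\varphi\ge0$ is a test function, and let $t\downarrow0$. This shows that $u_i$ is subharmonic. We use the representative given by limits of averages.

Suppose $u$ minimizes in $B=B_r(x)$, and let $h\ge U$ be the harmonic replacement of $U$ in $B$. Comparing $u$ with its harmonic replacement gives $\int_B|\nabla(h-U)|^2\le C|Z\cap B|$. By Hardy's inequality,
$$\int_B\frac{(h-U)^2}{\operatorname{dist}(y,\partial B)^2}\,dy\le C|Z\cap B|. \tag{1}$$
Harnack's inequality gives $h(y)\ge c\,h(x)\operatorname{dist}(y,\partial B)/r$. So the left side of (1) is at least $c\,(h(x)/r)^2|Z\cap B|$.

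If $|Z\cap B|=0$, then $u$ equals its harmonic replacement, and $U>0$ in $B$. Hence, if $B$ meets $Z$, we may divide by $|Z\cap B|$ to get $U(x)\le h(x)\le Cr$. Thus $U\le C\operatorname{dist}(\cdot,Z)$ near $Z$, and in all of $B_3$ if $u$ is normalized. It follows that $Z$ is relatively closed and $u$ is harmonic in $D$. The gradient estimate for nonnegative harmonic functions now gives the Lipschitz bounds.

The measures $\Delta u_i$ are supported in $Z$, where $u$ vanishes. Therefore
$$\int\nabla f\cdot\nabla(\varphi g)=0\qquad\text{for } f,g\in\operatorname{span}(u_1,\dots,u_m) \tag{2}$$
and every compactly supported Lipschitz function $\varphi$.

(a) By continuity it suffices to treat $x\in D$. Put $M(r)=r^{-1}\sup_{B_r(x)}U$. Take $\zeta=0$ on $B_{r/2}(x)$ and $\zeta=1$ outside $B_r(x)$, with $|\nabla\zeta|\le2/r$. By (2) with $\varphi=\zeta^2-1$,
$$\int\big(|\nabla(\zeta u)|^2-|\nabla u|^2\big)=\int|u|^2|\nabla\zeta|^2 .$$
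Comparing $u$ with $\zeta u$ therefore gives $|D\cap B_{r/2}(x)|\le Cr^nM(r)^2$. The sub-mean value inequality on balls of radius $r/4$ then gives
$$M(r/4)\le C_1M(r)^3 .$$
If $C_1M(r)^2\le1$, the sequence $M(4^{-j}r)$ is nonincreasing, which forces $U(x)=0$. Hence $M(r)>C_1^{-1/2}$.

(b) By (a) and Harnack's inequality, $h\ge cr$ on $B_{r/2}(x)$. Also $U\le C\kappa r$ on $B_{\kappa r}(x)$. For a small fixed $\kappa$ we get $h-U\ge cr/2$ on $B_{\kappa r}(x)$, and (1) gives (b). ∎

Let $x\in\Gamma$ and $B_r(x)\subset B_3$. By (a) and the Lipschitz bound, $B_r(x)$ contains a ball of radius $cr$ on which $U\ge cr$. Hence
$$|D\cap B_r(x)|\ge cr^n,\qquad cr\le\operatorname{avg}_{B_r(x)}U\le\operatorname{avg}_{\partial B_r(x)}U\le Cr. \tag{3}$$

We write
$$f_r(x)=f(rx)/r,\qquad \Lambda f=x\cdot\nabla f-f,\qquad\text{so that}\qquad r\,\partial_rf_r=\Lambda f_r .$$

**Lemma 4** (Weiss's inequality). *Let $u$ be normalized. Move any point of $\Gamma\cap B_1$ to the origin, and put $\omega(s)=\operatorname{osc}_{B_s}Q^2$. Then, for $0<r<1$,*
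$$\int_{B_1\setminus B_r}\frac{|\Lambda u|^2}{|x|^{n+2}}\,dx\le C+C\int_r^1\omega(s)\,\frac{ds}s .$$

*Proof.* Let $J_0$ be the functional on $B_1$ with constant weight $Q(0)$. The function
$$W(s)=J_0(u_s)-\int_{\partial B_1}|u_s|^2$$
is locally Lipschitz on $(0,1]$, and $|W|\le C$. Let $z$ be the one-homogeneous extension of $u_s|_{\partial B_1}$, and let $\nabla_\tau$ be the tangential gradient. For almost every $s$, polar coordinates give
$$s\frac{d}{ds}J_0(u_s)=-nJ_0(u_s)+\int_{\partial B_1}\big(|\nabla u_s|^2+Q(0)^2\chi_{\{|u_s|>0\}}\big),$$
$$nJ_0(z)=\int_{\partial B_1}\big(|\nabla_\tau u_s|^2+|u_s|^2+Q(0)^2\chi_{\{|u_s|>0\}}\big).$$
Also $s\frac{d}{ds}\int_{\partial B_1}|u_s|^2=2\int_{\partial B_1}u_s\cdot\Lambda u_s$. Combining these identities,
$$sW'(s)=n\big(J_0(z)-J_0(u_s)\big)+\int_{\partial B_1}|\Lambda u_s|^2 .$$
By minimality, $J_0(z)-J_0(u_s)\ge-C\omega(s)$. Integrate against $ds/s$ over $(r,1)$. ∎

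## 3. The components are asymptotically proportional

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(B_1)$. Define the symmetric bilinear form
$$N(f,g)=\int_{B_1}(1-|x|^2)\,\nabla f\cdot\nabla g\,dx-2\langle f,g\rangle .$$

**Lemma 5.** *If $f\in H^1(B_1)$ has mean zero and vanishes on a set of measure at least $\kappa>0$, then $N(f,f)\ge\delta\|f\|^2$, where $\delta=\delta(n,\kappa)>0$.*

*Proof.* The operator
$$Lf=-\operatorname{div}\big((1-|x|^2)\nabla f\big)=2x\cdot\nabla f+|x|^2\Delta f-\Delta f$$
is symmetric on polynomials. It preserves the space $P_k$ of polynomials of degree at most $k$, and hence the orthogonal complement $P_k\ominus P_{k-1}$.

The quotient $P_k/P_{k-1}$ has a basis of elements $|x|^{2j}Y$, with $Y$ harmonic and homogeneous of degree $k-2j$. In this basis $L$ is diagonal, with eigenvalues
$$2k+2j(2k-2j+n-2)\ge2k .$$
So $L\ge2k$ on $P_k\ominus P_{k-1}$. Let $\ell=a\cdot x$ be the orthogonal projection of $f$ onto the linear functions. Since $f$ has mean zero and polynomials are dense in $H^1(B_1)$,
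$$N(f,f)\ge2\|f-\ell\|^2 .$$
For a small $c=c(n)$, the slab $\{|a\cdot x|<c\kappa|a|\}\cap B_1$ has measure at most $\kappa/2$. Therefore
$$\|f-\ell\|^2\ge\int_{\{f=0\}}\ell^2\ge c'\kappa^3\|\ell\|^2 .$$
Since $\|f\|^2=\|\ell\|^2+\|f-\ell\|^2$, the lemma follows. ∎

**Proof of Proposition 2.** Move $x_0$ to the origin and fix $i$. For $0<r\le1$ define
$$t(r)=\frac{\langle (u_i)_r,U_r\rangle}{\|U_r\|^2},\qquad g=(u_i)_r-t(r)U_r,\qquad E(r)=\|g\|^2,\qquad \varepsilon(r)=\|\Lambda U_r\| .$$
Then $g\perp U_r$, $0\le t\le1$ and $E\le C$. By (3), $t$ and $E$ are well defined and locally Lipschitz.

*Step 1: the differential inequality.* Apply (2) to $u_r$ with $\varphi=(1-|x|^2)^+$. For any linear combinations $f_1,f_2$ of the components of $u_r$, this gives
$$N(f_1,f_2)=2\langle\Lambda f_1,f_2\rangle. \tag{4}$$
Since $g\perp U_r$, for almost every $r$ we have
$$rE'(r)=2\langle\Lambda g-rt'(r)U_r,\;g\rangle=N(g,g).$$

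Choose $b\in\mathbb R$ so that $f=g-bU_r$ has mean zero. By (3), $|b|\le C\|g\|$. By orthogonality, $\|f\|^2\ge E$. The function $f$ vanishes wherever $u_r$ does, so Lemma 3(b) allows us to apply Lemma 5:
$$\delta E\le N(f,f)=N(g,g)-b\,N(U_r,\,2g-bU_r).$$
By (4), the last term has absolute value at most $2|b|\,\varepsilon\,\|2g-bU_r\|\le C\varepsilon E$. Hence
$$rE'(r)\ge\big(\delta-C\varepsilon(r)\big)E(r)\ge\Big(\frac\delta2-C\varepsilon(r)^2\Big)E(r). \tag{5}$$

*Step 2: integration.* We have $\varepsilon(s)^2=s^{-n-2}\int_{B_s}|\Lambda U|^2$ and $|\Lambda U|\le C|x|$. By Fubini's theorem and Lemma 4,
$$\int_r^1\varepsilon(s)^2\,\frac{ds}s\le\int_{B_1}\frac{|\Lambda U|^2}{\max(|x|,r)^{n+2}}\,dx\le C+C\omega_0\log\frac1r .$$
Gronwall's inequality applied to (5) gives $E(r)\le Cr^{\delta/2-C\omega_0}$. Fix $\omega_0$ so small that
$$E(r)\le Cr^{2\lambda},\qquad \lambda=\delta/8 .$$

*Step 3: pointwise estimates.* For constant $t$, the function $|u_i-tU|$ is continuous, nonnegative, subharmonic in $D$ and zero elsewhere. It is therefore subharmonic, and Step 2 gives
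$$\sup_{B_{r/2}}|u_i-t(r)U|\le Cr^{1+\lambda}.$$
For $r/2\le r'\le r$, subtract the estimates for $r$ and $r'$ on $B_{r/4}$. Lemma 3(a) yields $|t(r)-t(r')|\le Cr^\lambda$. Summing over dyadic scales, $t(r)$ has a limit $p_i(x_0)\ge0$ as $r\to0$, and $|t(r)-p_i(x_0)|\le Cr^\lambda$. The coefficients $t(r)$ for $i=1,\dots,m$ sum to $1$, so their limits do too.

This proves the first estimate for $|x-x_0|<1/2$. For the other $x\in B_3$ it follows from $|u|\le C$. Finally, subtract the first estimates at $x_0$ and $x_1$ on $B_{|x_0-x_1|}(x_0)$. Lemma 3(a) gives the second estimate. ∎

*Sources of the ideas.* The eigenfunctions of $L$ are the classical orthogonal polynomials on the ball [DX]. The weight $1-|x|^2$ is familiar from frequency functions [K]. Orthogonalizing harmonic functions scale by scale is a device used in [CM]. In [ACS], the density of the zero set also gives a gain over linear growth, there through the ACF formula.

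## 4. The scalar equation

Assume the hypotheses of Proposition 2. On $\Gamma\cap B_1$ define
$$q=Q/|p|,\qquad\text{so that}\qquad Q_{\min}\le q\le\sqrt m\,Q_{\max}.$$

**Lemma 6.** *Let $x_0\in\Gamma\cap B_1$ and $r_j\to0$. Along a subsequence, $u^j=u_{x_0,r_j}$ converges locally uniformly to $q(x_0)p(x_0)\,v$. Here $v\not\equiv0$ is a globally Lipschitz scalar minimizer as in (S2). On each compact subset of the interior of $\{v=0\}$, we have $u^j=0$ for large $j$.*

We call $v$ a *blow-up* at $x_0$.

*Proof.* The Lipschitz bound gives a subsequential limit $u^\infty$, and Proposition 2 shows that it has the stated form. Lemma 3(a) gives $v\not\equiv0$ and the last assertion.

The measures $\Delta u^j$ are locally uniformly bounded, by the Lipschitz bound. Integration by parts therefore gives $\int\varphi\,\nabla u^j\cdot\nabla(u^j-u^\infty)\to0$ for every cutoff $\varphi$. Hence $u^j\to u^\infty$ strongly in $H^1_{\rm loc}$.

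Let $z\in H^1_{\rm loc}$ equal $u^\infty$ outside $B_R$. Take $R'>R$ and a cutoff $\eta\in C_c^\infty(B_{R'})$ with $\eta=1$ on $B_R$. Compare $u^j$ in $B_{R'}$ with $z+(1-\eta)(u^j-u^\infty)$. Strong convergence and Fatou's lemma give
$$J_0(u^\infty,B_R)\le J_0(z,B_R)+C|B_{R'}\setminus B_R|,$$
where $J_0$ has constant weight $Q(x_0)$. Let $R'\downarrow R$, and take $z=q(x_0)p(x_0)\tilde v$ with $\tilde v$ a competitor for $v$. Since $|qp|=Q$, this shows that $v$ minimizes with weight $1$. ∎

**Lemma 7.** *In $B_1$, the set $D$ has locally finite perimeter, and*
$$\Delta u=qp\,\mathcal H^{n-1}\llcorner\Gamma^*,\qquad\text{hence}\qquad\Delta U=q\,\mathcal H^{n-1}\llcorner\Gamma^* .$$
*If $x_0\in\Gamma^*\cap B_1$ and $\sigma>0$, then $u$ is $\sigma$-flat in $B_\rho(x_0)$ in the direction $\nu(x_0)$ for all small $\rho$.*

*Proof.* The measure $\mu=\Delta U$ is supported on $\Gamma$, and $0\le\Delta u_i\le\mu$. Let $x\in\Gamma\cap B_1$ and $r\le1$. The Lipschitz bound gives $\mu(B_r(x))\le Cr^{n-1}$. By (3) and Green's formula, for $0<\kappa<1$,
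$$cr\le\operatorname{avg}_{\partial B_r(x)}U=c_n\int_0^r\frac{\mu(B_s(x))}{s^{n-1}}\,ds\le C\kappa r+C_\kappa r^{2-n}\mu(B_r(x)).$$
Taking $\kappa$ small gives $\mu(B_r(x))\ge cr^{n-1}$. By Vitali's covering lemma, $\mu$ is comparable to $\mathcal H^{n-1}\llcorner\Gamma$, which is thus locally finite.

By the density bounds in Lemma 3(b) and (3), $\Gamma$ is the measure-theoretic boundary of $D$. Hence $D$ has locally finite perimeter and $\mathcal H^{n-1}(\Gamma\setminus\Gamma^*)=0$ in $B_1$ [EG, §§5.8, 5.11]. It remains to compute the density of $\Delta u$ with respect to $\mathcal H^{n-1}\llcorner\Gamma^*$.

Fix $x_0\in\Gamma^*\cap B_1$, with normal $\nu$. By De Giorgi's theorem [EG, §5.7], the rescalings of $D$ at $x_0$ converge in $L^1_{\rm loc}$ to $\{y\cdot\nu<0\}$. Moreover, $\mathcal H^{n-1}(\Gamma^*\cap B_r(x_0))$ is asymptotic to the area of an $(n-1)$-disc of radius $r$.

The two density bounds prevent the rescaled free boundaries from accumulating off $\nu^\perp$. So each compact subset of $\{y\cdot\nu<0\}$ eventually lies in the rescaled $D$, and each compact subset of $\{y\cdot\nu>0\}$ in the rescaled $Z$. This proves the flatness assertion.

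It also shows that every blow-up $v$ is harmonic in the first half-space and zero in the second. Reflection and Liouville's theorem give $v=a(-y\cdot\nu)^+$ with $a>0$, and $a=1$ by (S2). Therefore
$$\Delta u_{x_0,r}\rightharpoonup q(x_0)p(x_0)\,\mathcal H^{n-1}\llcorner\nu^\perp\qquad\text{as }r\to0 .$$
The limit does not charge $\partial B_1$. Evaluating on $B_1$ shows that the density is $q(x_0)p(x_0)$. ∎

## 5. Proof of Theorem 1

Lipschitz continuity and local finiteness of the perimeter follow from Lemmas 3 and 7, after rescaling.

### Part (A)

Rescale at $x_0$ by a small fixed multiple of $R$, so that Proposition 2 applies. Then $q=Q/|p|$ is Hölder continuous on $\Gamma\cap B_1$, with controlled exponent and norm. Extend it to $B_1$ with the same bounds. By (3) and Lemma 7, $U$ satisfies the hypotheses of (S1). Since $U$ and $u$ have the same zero set, (A) follows on scaling back.

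### Part (B)

By Lemma 7 and (A), $\Gamma$ is a $C^{1,\alpha}$ graph near each point of $\Gamma^*$. Conversely, wherever $\Gamma$ is a $C^1$ graph, $D$ lies on exactly one side of it by Lemma 3(b), so the graph lies in $\Gamma^*$. Thus $\Gamma^*$ is open in $\Gamma$, and $\Sigma$ is relatively closed.

**Claim.** *Let $v$ be a blow-up at $x_0$ along $r_j\to0$. If $x_0+r_jy_j\in\Sigma$ and $y_j\to y$, then $y\in\Sigma(v)$.*

By Lemma 6, $y\in\partial\{v>0\}$. Suppose $y$ is a reduced boundary point, with normal $\nu$. By Lemma 7 applied to $v$, for some $\rho>0$ the function $v$ vanishes in a neighborhood of the compact set
$$K=\overline{B_\rho(y)}\cap\{x:(x-y)\cdot\nu\ge\sigma_0\rho\}.$$
By Lemma 6, $u^j$ vanishes on $K+(y_j-y)$ for large $j$. So $u$ is $\sigma_0$-flat in $B_{r_j\rho}(x_0+r_jy_j)$. Since $r_j\rho\to0$, part (A) applies with a fixed $R$ and gives $x_0+r_jy_j\in\Gamma^*$. This contradiction proves the claim.

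*The case $n<k^*$.* If $x_0\in\Sigma$, the claim with $y_j=0$ gives $0\in\Sigma(v)$. This contradicts (S2).

*The case $n=k^*$.* Suppose $x_j\in\Sigma\setminus\{x_0\}$ and $x_j\to x_0\in\Omega$. Translate so that $x_0=0$, and blow up along $r_j=|x_j|$. By the claim, $\Sigma(v)$ contains a unit vector. Since $Q$ is Hölder continuous, Lemma 4 shows that $|\Lambda u|^2|x|^{-n-2}$ is integrable near $0$. Thus, for each $R$,
$$\int_{B_R}\frac{|\Lambda u^j|^2}{|x|^{n+2}}=\int_{B_{Rr_j}}\frac{|\Lambda u|^2}{|x|^{n+2}}\longrightarrow0 .$$
So $v$ is one-homogeneous, and $\Sigma(v)$ contains a ray. This contradicts (S2).

*The case $n>k^*$.* Suppose $\mathcal H^s(\Sigma)>0$ for some $s>n-k^*$. By the density theorem for the Hausdorff content $\mathcal H^s_\infty$ [F, 2.10.19], there are $x_0\in\Sigma$, $\theta>0$ and $r_j\to0$ such that
$$\mathcal H^s_\infty(\Sigma_j)\ge\theta,\qquad \Sigma_j=\overline{B_1}\cap r_j^{-1}(\Sigma-x_0).$$
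Pass to a blow-up $v$. By the claim, every open cover of $\Sigma(v)\cap\overline{B_1}$ covers $\Sigma_j$ for large $j$. Hence $\mathcal H^s_\infty(\Sigma(v))\ge\theta$, again contradicting (S2).

### Part (C)

We use the hodograph transform of [KN], as in [CSY]. Near a point of $\Gamma^*$, taken to be $0$, the function $u$ is $C^{1,\alpha}$ up to $\Gamma$ [GT, §8.11]. Lemma 7 gives $\nabla u=-qp\otimes\nu$ on $\Gamma$, so $|\nabla u|=Q$ there.

The signs of the components no longer matter. After orthogonal changes of coordinates in $\mathbb R^n$ and $\mathbb R^m$, and division of $u$ and $Q$ by $Q(0)$, we may assume
$$\nabla u_1(0)=e_n=-\nu(0),\qquad \nabla u_i(0)=0\quad(i\ge2).$$
Use $y=(x',u_1(x))$ as coordinates on $\overline D$ near $0$. Write $x_n=\psi(y)$, and $u_i(x)=h_i(y)$ for $i\ge2$. Then $\Gamma$ is the graph of $\psi(\cdot,0)$.

Put $F(\xi)=(1+|\xi'|^2)/\xi_n$, and denote its derivatives by subscripts. Each $y_a$ is harmonic in $x$, and $\nabla_x u_1=(-\nabla'\psi,1)/\partial_n\psi$. Hence
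$$\Delta_x=\tfrac12\,\partial_n\psi\sum_{a,b}F_{ab}(\nabla\psi)\,\partial_{y_a}\partial_{y_b},\qquad |\nabla_xu_1|^2=-F_n(\nabla\psi).$$
Since $u_i$ and $x_n$ are harmonic, we obtain, near $0$,
$$\sum_{a,b}F_{ab}(\nabla\psi)\,\partial_{ab}h_i=0\ \text{ in }\{y_n>0\},\qquad h_i=0\ \text{ on }\{y_n=0\}, \tag{6}$$
$$\sum_a\partial_a\big(F_a(\nabla\psi)\big)=0\ \text{ in }\{y_n>0\},\qquad -F_n(\nabla\psi)=G\ \text{ on }\{y_n=0\}, \tag{7}$$
where
$$G=\frac{Q(y',\psi)^2}{1+\sum_{i\ge2}(\partial_nh_i)^2}.$$
These equations are uniformly elliptic near $0$, because $F_{ab}(e_n)=2\delta_{ab}$.

Suppose $\psi\in C^{l,\theta}$ up to the boundary, where $1\le l\le k$ and $0<\theta\le\gamma$. Schauder theory for (6) gives $h_i\in C^{l+1,\theta}$ [GT, §6.4], so $G\in C^{l,\theta}$. By (7), the tangential difference quotients of $\psi$ solve linear conormal problems whose coefficients and data are bounded in $C^{l-1,\theta}$. They are therefore bounded in $C^{l,\theta}$ on a smaller half-ball, by the Schauder estimates [ADN] (in divergence form when $l=1$). Solving the equation for $\partial_{nn}\psi$ gives $\psi\in C^{l+1,\theta}$.

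One application, with $l=1$ and $\theta=\min(\alpha,\gamma)$, gives $\psi\in C^{2,\theta}\subset C^{1,\gamma}$. Iterating with $\theta=\gamma$ gives $\psi\in C^{k+1,\gamma}$. The smooth case follows.

Finally, let $Q$ be analytic. Since $\partial_nh_i(0)=0$, the principal part of the linearization of (6)–(7) at $0$ decouples. It is Laplace's equation for each unknown, with a Dirichlet condition for each $h_i$ and a Neumann condition for $\psi$. So the system is elliptic and satisfies the complementing condition near $0$. Smooth solutions of analytic systems with these properties are analytic up to a flat boundary [M, §§6.7–6.8]. Hence $\psi$ is analytic, and so is $\Gamma^*$. ∎
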